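\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{The growth rate in the Erd\H{o}s--Szekeres theorem\\ for open caps and cups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cap or a cup in a planar point set is \emph{open} if no point of the set lies above it. Valtr proved in 2007 that there is a least number $g(k,l)$ such that any $g(k,l)$ or more points in general position contain an open $k$-cap or an open $l$-cup. For $k=l$, his estimates place the logarithm of this number between $2^{k-o(k)}$ and $4^{k}$.

We show that the lower estimate, which comes from a Horton-type construction, gives the correct growth rate. For all $k$ and $l$, we determine $\log g(k,l)$ up to a factor polynomial in $k+l$. In particular, $g(k,k)=2^{2^{k+O(\log k)}}$. If one of the two parameters is fixed, we determine $\log g(k,l)$ up to a constant factor, and the answer depends on the parity of that parameter. As a consequence, we improve the upper bound on the size of $k$-convex point sets with no $l$-hole.
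\end{abstract}

\section{Introduction}

\subsection{Caps, cups, and holes}

All point sets in this paper are finite subsets of $\mathbb{R}^2$ in \emph{general position}, which here means that no three points are collinear and no two have the same $x$-coordinate. All logarithms are binary. A \emph{$k$-cap} is a set of $k$ points on the graph of a concave function, and an \emph{$l$-cup} is a set of $l$ points on the graph of a convex function.

Erd\H{o}s and Szekeres~\cite{ES} proved in 1935 that the largest set with no $k$-cap and no $l$-cup has exactly $\binom{k+l-4}{k-2}$ points. It follows that $4^k$ points always contain the vertices of a convex $k$-gon. Suk~\cite{Suk} reduced this number to $2^{k+o(k)}$, and a recent preprint~\cite{ESpoly} reduces it to $2^k$ times a polynomial in $k$.

The picture changes when the polygon has to be empty, as in a question of Erd\H{o}s~\cite{Erdos}. An \emph{$l$-hole} in a set $P$ is a convex $l$-gon with vertices in $P$ and with no point of $P$ inside. Large sets always have 6-holes~\cite{Gerken,Nicolas}, but Horton~\cite{Horton} found arbitrarily large sets without 7-holes. Larger holes can thus be guaranteed only under additional assumptions. For example, call $P$ \emph{$k$-convex} if each triangle spanned by $P$ has at most $k$ points of $P$ inside. Every sufficiently large $k$-convex set has an $l$-hole. This was shown for $k=1$ by K\'arolyi, Pach, and T\'oth~\cite{KPT} and for all $k$ by Valtr~\cite{Valtr02}; see also Kun and Lippner~\cite{KL}.

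\subsection{Open caps and cups}

Valtr~\cite{Valtr07} derived these results from a version of the theorem on caps and cups that has an emptiness condition and still holds for all point sets.

\begin{definition}[An open cap or cup]
A cap or a cup formed by points of a set $P$ is \emph{open} in $P$ if no point of $P$ lies vertically above the polygonal line that joins its points from left to right.
\end{definition}

Note that caps and cups are required to be empty on the same side. For $k,l\ge2$, let $g(k,l)$ be the least integer such that each set of at least $g(k,l)$ points contains an open $k$-cap or an open $l$-cup. Three points that are consecutive in the order of $x$-coordinates form an open cap or an open cup, and so
\begin{equation}\label{eq:base}
g(2,l)=g(k,2)=2,\qquad g(3,l)=l,\qquad g(k,3)=k.
\end{equation}
Valtr~\cite{Valtr07} proved that $g(k,l)$ is finite and grows doubly exponentially. His estimates are
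\begin{equation}\label{eq:valtr}
\binom{\lfloor k/2\rfloor+\lfloor l/2\rfloor-2}{\lfloor k/2\rfloor-1}\le\log g(k,l)\le\binom{k+l-4}{k-2}.
\end{equation}
\v{C}ern\'y~\cite{Cerny} gave a simple proof of the finiteness together with better recurrences. To our knowledge, the essentially quadratic gap between the two sides of~\eqref{eq:valtr} has remained since then. The gap has a simple source. One step of the construction behind the lower bound adds a point at both ends of a cap or a cup, whereas one step of the induction behind the upper bound gains only one point.

\section{Our results}

Our main result says that $\log g(k,l)$ is the square root of the upper bound in~\eqref{eq:valtr}, up to a polynomial factor.

\begin{theorem}\label{thm:main}
For all integers $k,l\ge3$,
\[
(k+l)^{-3/2}\binom{k+l-4}{k-2}^{1/2}\le\log g(k,l)\le 17(k+l)(\log k)\binom{k+l-4}{k-2}^{1/2}.
\]
Moreover, $\log g(k,k)\le 17\cdot2^{k-2}\log k$. In particular, $g(k,k)=2^{2^{k+O(\log k)}}$.
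\end{theorem}

The upper bounds are new. The lower bound follows from~\eqref{eq:valtr}, and we include the construction for completeness. The proof is in Section~\ref{sec:main}.

The polynomial factor in Theorem~\ref{thm:main} matters if one of the parameters is fixed. In this case we find the exact order of magnitude.

\begin{theorem}\label{thm:fixed}
For every fixed integer $r\ge3$ and for $n\to\infty$, both $\log g(r,n)$ and $\log g(n,r)$ are
\[
\begin{cases}
\Theta\big(n^{r/2-1}\big)&\text{if $r$ is even},\\
\Theta\big(n^{(r-3)/2}\log n\big)&\text{if $r$ is odd}.
\end{cases}
\]
\end{theorem}

For comparison, the upper bound in~\eqref{eq:valtr} has order $n^{r-2}$. We prove Theorem~\ref{thm:fixed} in Section~\ref{sec:fixed}.

Finally, we return to holes. Valtr~\cite{Valtr07} deduced from~\eqref{eq:valtr} that a $k$-convex set with no $l$-hole has at most $2^{\binom{k+l-2}{k+1}}$ points. Bhattacharya and Das~\cite{BD} used this estimate for sets that have no large hole and no large empty \emph{pseudo-triangle}, that is, a simple polygon with exactly three convex vertices. Valtr's reduction turns our theorems into better bounds for both problems.

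\begin{corollary}\label{cor:holes}
Let $P$ be a set with no $l$-hole, where $l\ge4$.
\begin{enumerate}[label=(\roman*)]
\item If $P$ is $k$-convex, then $|P|\le g(k+3,l-1)$, and thus
\[
\log|P|\le17(k+l+2)\log(k+3)\binom{k+l-2}{k+1}^{1/2}.
\]
For fixed $k$, we have $\log|P|=O(l^{(k+1)/2})$ if $k$ is odd and $\log|P|=O(l^{k/2}\log l)$ if $k$ is even.
\item If $k\ge4$ and $P$ spans no empty pseudo-triangle with $k$ vertices, then $|P|\le g(k-1,l-1)$, and thus $\log|P|\le17(k+l)(\log k)\binom{k+l-6}{k-3}^{1/2}$.
\end{enumerate}
\end{corollary}

\section{Discussion}

Our results do not determine the polynomial factor when both parameters grow. On the diagonal, they give
\[
\Omega\big(2^k/\sqrt k\big)\le\log g(k,k)\le O\big(2^k\log k\big).
\]

\begin{problem}
Is there a constant $\gamma\in[0,1/2]$ such that $\log g(k,k)=2^k k^{-\gamma+o(1)}$? If so, what is its value?
\end{problem}

For $k=1$, the bound $\log|P|=O(l)$ from Corollary~\ref{cor:holes} has the right order~\cite{KLV}. In general, being $k$-convex is more restrictive than having no open $(k+3)$-cap, and the lower bounds in Theorem~\ref{thm:fixed} do not transfer to $k$-convex sets.

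\begin{problem}
For which fixed $k\ge2$ is the bound on $\log|P|$ in part~(i) of Corollary~\ref{cor:holes} tight up to a constant factor?
\end{problem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with an outline of the proof of the upper bound. We run an induction that extends caps at their right ends and cups at their left ends, and we stop it halfway. Its outcome is recorded as a hierarchy of intervals of the point set. Independently, we run the mirror image of this induction and obtain a second hierarchy. If the number of points is exponentially large in the sum of the two depths, then the hierarchies interleave somewhere. At such a place, the two halves fit together into a long open cap or a long open cup.

\subsection{Upper hulls and visibility}

We fix a point set $P$ and write $p<q$ if $p$ has a smaller $x$-coordinate than $q$. For points $p\le q$ of $P$, the set $[p,q]=\{z\in P\colon p\le z\le q\}$ is called a \emph{block}. For blocks $I$ and $J$, we write $I<J$ if $I$ lies entirely to the left of $J$.

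Let $H(p,q)$ be the set of vertices of the upper convex hull of $[p,q]$. A point $z\in[p,q]$ belongs to $H(p,q)$ if and only if some non-vertical line through $z$ has all other points of $[p,q]$ below it. The open caps of $P$ are exactly the sets $H(p,q)$.

Two points of $P$ \emph{see} each other if no point of $P$ lies above the segment joining them. The open cups of $P$ are exactly the sets of points that pairwise see each other. Consecutive points of an open cap or cup again form an open cap or cup. So if $P$ has no open $k$-cap, then all its open caps have fewer than $k$ points, and likewise for cups.

We use the following facts and their mirror images. Part~(ii) is the well-known order claim for terrains; see~\cite{BKM}.

\begin{lemma}\label{lem:basic}
The following statements hold for points of $P$.
\begin{enumerate}[label=(\roman*)]
\item If $z\in H(p,q)$ and $p\le p'\le z\le q'\le q$, then $z\in H(p',q')$.
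\item If $u<p<q<v$, $u$ sees $q$, and $p$ sees $v$, then $u$ sees $v$.
\item If $u<p\le q$ and $u$ sees $p$ and $q$, then $u$ sees every point of $H(p,q)$.
\item Let $w\le p<v$, and let $U$ be a set of points to the left of $w$, each of which sees $w$ and $v$. Suppose that $p$ sees $v$ and that no point $z$ with $w<z\le p$ is seen by all points of $U$. Then $w$ sees $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from the description of $H(p,q)$ by lines.

In part~(ii), both $u,p,q$ and $p,q,v$ are cups, so $u,p,q,v$ is a cup. Hence no point of the segments $uq$ and $pv$ is above the segment $uv$. Each point of $[u,v]$ lies on or below $uq$ or $pv$, and thus $u$ sees $v$.

For part~(iii), let $\sigma(z)$ be the slope of the line $uz$. The point $u$ sees $z>u$ if and only if $\sigma(w)<\sigma(z)$ whenever $u<w<z$. Suppose that $u$ does not see some $z\in H(p,q)$. Then $p<z<q$, and there is a point $w$ with $u<w<z$ and $\sigma(w)>\sigma(z)$. If $w<p$, then $\sigma(p)>\sigma(w)$, so we can assume $w\ge p$. We also have $\sigma(q)>\sigma(z)$. Thus $w$ and $q$ are both above the line $uz$, and $z$ is below the segment $wq$. This contradicts $z\in H(p,q)$.

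For part~(iv), suppose that $H(w,v)$ contains a point $z\notin\{w,v\}$. By~(iii), all points of $U$ see $z$, and so $z>p$. Since $p$ sees $v$, the point $z$ is below the segment $pv$. This contradicts $z\in H(w,v)$.
\end{proof}

\subsection{Left and right families}

A \emph{family} is a sequence of blocks $I_1<\dots<I_m$ whose union is a block.

\begin{definition}[A left family]
Let $a,i\ge0$ be integers. Let $\mathcal I=(I_1,\dots,I_m)$ be a family, and let $f$ be the first point of $I_1$. We call $\mathcal I$ a \emph{left family of type $(a,i)$} if there is a set $U\subseteq P$ of $i$ points to the left of $f$ that pairwise see each other, such that every block $I_s$ contains
\begin{enumerate}[label=(L\arabic*)]
\item a point seen by all points of $U$, and
\item a point $t_s$ with $|H(f,t_s)\cap I_s|\ge a+1$.
\end{enumerate}
The points of $U$ are the \emph{viewers} of $\mathcal I$, and $t_s$ is the \emph{tip} of $I_s$.
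\end{definition}

\emph{Right families} are defined symmetrically. Their viewers lie to the right of the last point $e$ of the family, and the tip $t$ of a block $J$ satisfies $|H(t,e)\cap J|\ge a+1$. Every family is both a left and a right family of type $(0,0)$. By Lemma~\ref{lem:basic}(i), condition~(L2) stays valid when we keep only some consecutive blocks of a family.

We say that families $\mathcal I$ and $\mathcal J$ \emph{alternate $M$ times} if there are blocks $I^1,\dots,I^M$ of $\mathcal I$ and $J^1,\dots,J^M$ of $\mathcal J$ with
\[
I^1<J^1<I^2<J^2<\dots<I^M<J^M.
\]
The next lemma shows that the types of alternating families add up.

\begin{lemma}\label{lem:glue}
Suppose that a left family of type $(a,i)$ and a right family of type $(b,j)$ alternate $M\ge2$ times.
\begin{enumerate}[label=(\roman*)]
\item The set $P$ contains an open $(a+b+2)$-cap.
\item If $M\ge g(k,r)$ for some $k,r\ge2$, then $P$ contains an open $k$-cap or an open $(i+j+r)$-cup.
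\item The set $P$ contains an open $(a+b+3)$-cap or an open $M$-cup.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I^1<J^1<\dots<I^M<J^M$ be the alternating blocks. Let $f$ be the first point of the left family and $e$ the last point of the right family. Denote the tips of $I^s$ and $J^s$ by $t_s$ and $t'_s$, and put
\[
C_s=H(f,t_s)\cap I^s\qquad\text{and}\qquad C'_s=H(t'_s,e)\cap J^s.
\]
For $s<s'$ we have $f\le t'_s<t_{s'}\le e$, so Lemma~\ref{lem:basic}(i) gives
\begin{equation}\label{eq:glue}
C'_s\cup C_{s'}\subseteq H(t'_s,t_{s'}).
\end{equation}
The left side has at least $a+b+2$ points, which proves~(i).

For part~(ii), let $U$ and $V$ be the sets of viewers of the left and the right family. Choose $q_s\in I^s$ seen by all of $U$ and $p_s\in J^s$ seen by all of $V$. For $u\in U$ and $v\in V$ we have $u<p_1<q_2<v$, so $u$ sees $v$ by Lemma~\ref{lem:basic}(ii). Let $w_s$ be the last point of $[q_s,p_s]$ that is seen by all of $U$. By Lemma~\ref{lem:basic}(iv), it also sees all of $V$. Hence the set $Z$ of those points of $[w_1,w_M]$ that are seen by all of $U\cup V$ has at least $M$ elements.

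By Lemma~\ref{lem:basic}(iii) and its mirror image, $H(z,z')\subseteq Z$ for all $z<z'$ from $Z$. So if $z$ and $z'$ do not see each other in $P$, then some point of $Z$ lies above the segment $zz'$. It follows that caps and cups that are open in $Z$ are open in $P$. Since $|Z|\ge g(k,r)$, the set $Z$ contains an open $k$-cap or an open $r$-cup. Such a cup forms an open $(i+j+r)$-cup together with $U\cup V$.

For part~(iii), suppose that $P$ has no open $(a+b+3)$-cap. Then equality holds in~\eqref{eq:glue}. Let $y_s$ be the first point of $C_s$ and let $x_s$ be the last point of $C'_s$. We have $y_1<x_1<y_2<\dots<y_M$. Moreover, $x_s$ sees $y_{s'}$ whenever $s<s'$, because these two points are consecutive in $H(t'_s,t_{s'})$.

For $s=1,\dots,M-1$, we now choose $z_s\in[y_s,x_s]$ so that $z_1,\dots,z_s$ pairwise see each other and each of them sees $y_{s+1},\dots,y_M$. We start with $z_1=x_1$. For $s\ge2$, the points $z_1,\dots,z_{s-1}$ all see $y_s$, and we let $z_s$ be the last point of $[y_s,x_s]$ that they all see. Lemma~\ref{lem:basic}(iv), applied with $w=z_s$, $p=x_s$, and $v=y_{s'}$, shows that $z_s$ sees $y_{s'}$ for every $s'>s$. In the end, $z_1,\dots,z_{M-1},y_M$ is an open $M$-cup.
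\end{proof}

The following lemma is the step of our one-sided induction. It plays the role of the product recurrence behind the upper bound in~\eqref{eq:valtr}, in a form that keeps track of where the caps and cups lie.

\begin{lemma}\label{lem:split}
Let $k\ge3$ and assume that $P$ has no open $k$-cap. Let $(I_1,\dots,I_m)$ be a left family of type $(a,i)$ with $m\ge2$. Then $I_2,\dots,I_m$ can be divided into groups of consecutive blocks with the following properties.
\begin{enumerate}[label=(\roman*)]
\item After possibly omitting the last group, the unions of the remaining groups, if there are any, form a left family of type $(a+1,i)$.
\item Each group can be divided into at most $k$ parts of consecutive blocks so that every part is a single block or a left family of type $(a,i+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of viewers, and let $o\in I_1$ be a point seen by all of $U$. For $s\ge2$, the cap $H(o,t_s)$ has at least $a+1$ points in $I_s$ by Lemma~\ref{lem:basic}(i). Let $p_s$ be its last point to the left of $I_s$, and let $q_s\in I_s$ be its next point. Then $p_s$ sees $q_s$.

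We form the groups from left to right, starting with $I_2$. A group that starts with $I_r$ ends with the first block $I_s$ such that $s>r$ and $p_s\in I_r\cup\dots\cup I_{s-1}$. We call such a group \emph{complete}. If there is no such block, then the group consists of $I_r,\dots,I_m$ and it is the last one.

The union of a complete group that ends with $I_s$ contains at least $a+2$ points of $H(o,t_s)$, namely $p_s$ and the points in $I_s$. By Lemma~\ref{lem:basic}(i), these points also belong to $H(f',t_s)$, where $f'$ is the first point of $I_2$. So the unions of the complete groups form a left family of type $(a+1,i)$ with viewers $U$. This proves~(i).

For~(ii), consider a group that starts with $I_r$, and choose $y\in I_r$ seen by all of $U$. Call a block $I_s$ of this group \emph{inner} if $s>r$ and $p_s$ lies to the left of $I_r$. All blocks of the group are inner, except for the first one and possibly the last one. For an inner block $I_s$, we have $o\le p_s<y<q_s\le t_s$. Lemma~\ref{lem:basic} now gives three conclusions. By part~(i), $p_s\in H(o,y)\setminus\{y\}$. By part~(iii), each $u\in U$ sees $p_s$. By part~(ii), applied to $u<p_s<y<q_s$, each $u\in U$ sees $q_s$.

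If $I_s<I_{s'}$ are inner blocks, then $p_{s'}\in H(o,t_s)$ by Lemma~\ref{lem:basic}(i), and therefore $p_{s'}\le p_s$. So the inner blocks with the same point $p_s$ are consecutive. Since $|H(o,y)|\le k-1$, this divides the inner blocks into at most $k-2$ parts. The part with $p_s=p$ is a left family of type $(a,i+1)$ with viewers $U\cup\{p\}$, as the points $q_s$ satisfy~(L1) and the original tips satisfy~(L2). The at most two remaining blocks form parts of their own.
\end{proof}

\subsection{Hierarchies of blocks}

A \emph{hierarchy} is a rooted tree whose nodes are blocks and in which the children of each inner node form a partition of that node. Its \emph{depth} is the largest number of edges on a path from the root to a leaf. A \emph{hierarchy on $P$} has the root $P$, and its leaves are the one-point blocks.

\begin{lemma}\label{lem:two}
Let $M\ge2$, and consider two hierarchies on $P$ with depths $d_1$ and $d_2$. Suppose that whenever a node $A$ of the first hierarchy and a node $B$ of the second one have more than two children each, the children of $A$ and the children of $B$ do not alternate $M$ times. Then $|P|\le(4M-2)^{d_1+d_2}$.
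\end{lemma}

\begin{proof}
Let $A$ and $B$ be nodes of the first and the second hierarchy, and let $\alpha$ and $\beta$ be the depths of their subtrees. We prove $|A\cap B|\le(4M-2)^{\alpha+\beta}$ by induction on $\alpha+\beta$. This is clear if $A$ or $B$ is a leaf. Otherwise it suffices to cover $A\cap B$ by at most $4M-2$ blocks, each of which is a child of $A$ or of $B$. Such a cover is immediate if $A$ or $B$ has at most two children.

In the remaining case, we choose blocks $K_1<K_2<\cdots$ alternately among the children of $A$ and of $B$. The block $K_1$ is the first child of $A$, and $K_{t+1}$ is the first child of the other node that lies entirely to the right of $K_t$. By the assumption, the process stops after at most $2M-1$ blocks.

Let $z\in A\cap B$ lie in none of these blocks. Then $z$ is to the right of $K_1$. Let $K_t$ be the last chosen block to the left of $z$, and let $K$ be the child of the other node that contains $z$. If $K_t<K$, then $K_{t+1}$ exists and either contains $z$ or lies to the left of $z$, which is impossible. So $K$ contains the last point of $K_t$, and it is therefore determined by $t$. Adding at most one block for each $t$ completes the cover.
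\end{proof}

Let $\Sigma$ be a set that contains all but finitely many pairs of nonnegative integers. It lists the types at which the induction stops. We put
\[
T(a,i)=\begin{cases}1&\text{if }(a,i)\in\Sigma,\\ T(a+1,i)+T(a,i+1)&\text{otherwise},\end{cases}
\]
and $T_\Sigma=T(0,0)$. In other words, $T_\Sigma$ counts the lattice paths with steps $(1,0)$ and $(0,1)$ that start at the origin and end at their first visit to $\Sigma$.

\begin{proposition}\label{prop:bound}
Let $k\ge3$ and $M\ge2$. Assume that $P$ has no open $k$-cap, and that no left family with a type in $\Sigma$ alternates $M$ times with a right family with a type in $\Sigma$. Then
\[
|P|<(4M-2)^{2(3+\lceil\log k\rceil)T_\Sigma}.
\]
\end{proposition}

\begin{proof}
Put $c=2+\lceil\log k\rceil$ and $D(a,i)=(c+1)T(a,i)-c$. Call a hierarchy \emph{good} if the children of every node with more than two children form a left family with a type in $\Sigma$. We show by induction on $T(a,i)$ that the blocks of any left family $(I_1,\dots,I_m)$ of type $(a,i)$ are the leaves of a good hierarchy of depth at most $D(a,i)$.

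If $m=1$ or $(a,i)\in\Sigma$, then depth at most one is enough. Otherwise we apply Lemma~\ref{lem:split} and build the hierarchy from the top in four stages.
\begin{enumerate}
\item At most two levels of binary nodes separate $I_1$ and the omitted group, if there is one, from the remaining groups.
\item The remaining groups are separated from each other by the good hierarchy of their family of type $(a+1,i)$.
\item Each group, including the omitted one, is divided into its parts by at most $\lceil\log k\rceil$ levels of binary nodes.
\item Each part with more than one block is divided into its blocks by the good hierarchy of a family of type $(a,i+1)$.
\end{enumerate}
The resulting hierarchy is good, and its depth is at most $c+D(a+1,i)+D(a,i+1)=D(a,i)$.

The one-point blocks of $P$ form a left family of type $(0,0)$. We thus obtain a good hierarchy on $P$ of depth less than $(c+1)T_\Sigma$. By symmetry, there is also such a hierarchy with right families in place of left ones. These two hierarchies satisfy the assumption of Lemma~\ref{lem:two}, which gives the bound.
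\end{proof}

\subsection{The upper bound}

Let $k,l\ge3$, and let $P$ have no open $k$-cap and no open $l$-cup. We set
\[
K=k-2,\qquad L=l-2,\qquad\lambda=\frac K{K+L},\qquad\mu=\frac L{K+L},\qquad\tau=\big(\lambda^{K-1}\mu^{L-1}\big)^{1/2},
\]
and we stop the induction at the types from
\[
\Sigma=\{(a,i)\colon\lambda^a\mu^i<\tau\}.
\]
If $(a,i),(b,j)\in\Sigma$, then $\lambda^{a+b}\mu^{i+j}<\lambda^{K-1}\mu^{L-1}$, and hence $a+b\ge K$ or $i+j\ge L$. Suppose that a left and a right family of these types alternate twice. If $a+b\ge K$, then Lemma~\ref{lem:glue}(i) gives an open $k$-cap. If $i+j\ge L$, then Lemma~\ref{lem:glue}(ii) with $r=2$ gives an open $k$-cap or an open $l$-cup. Neither is possible, so Proposition~\ref{prop:bound} applies with $M=2$. Since $P$ was arbitrary, we get
\begin{equation}\label{eq:T}
\log g(k,l)\le2(\log6)(3+\lceil\log k\rceil)\,T_\Sigma\le17\,T_\Sigma\log k.
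\end{equation}

It remains to estimate $T_\Sigma$. Consider a random walk from the origin that makes the step $(1,0)$ with probability $\lambda$ and the step $(0,1)$ with probability $\mu$, until it enters $\Sigma$. The origin is not in $\Sigma$, as $\tau\le1$. Each of the $T_\Sigma$ possible paths has probability at least $\tau\min\{\lambda,\mu\}$, because its second-to-last point is outside $\Sigma$. Therefore
\[
T_\Sigma^2\le\frac{\lambda\mu}{\min\{\lambda,\mu\}^2}\cdot\lambda^{-K}\mu^{-L}\le\frac{\max\{K,L\}}{\min\{K,L\}}\,(K+L+1)\binom{K+L}K\le(k+l)^2\binom{K+L}K.
\]
Here we used that $\binom{K+L}K\lambda^K\mu^L$ is the largest of the $K+L+1$ terms in the expansion of $(\lambda+\mu)^{K+L}=1$. Together with~\eqref{eq:T}, this gives the general upper bound. If $k=l$, then $\Sigma=\{(a,i)\colon a+i\ge K\}$ and $T_\Sigma=2^{k-2}$, which gives the bound on $g(k,k)$.

\subsection{The lower bound}

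The lower bound in~\eqref{eq:valtr} is due to Valtr~\cite{Valtr07}. We derive it from the following recurrence, which we also need in Section~\ref{sec:fixed}. As in Horton's construction~\cite{Horton}, the proof interleaves two sets and places one of them high above the other.

\begin{lemma}\label{lem:lower}
For all $k,l\ge4$, we have $g(k,l)\ge g(k-2,l)\cdot g(k,l-2)$.
\end{lemma}

\begin{proof}
Let $X$ be a set of $g(k-2,l)-1$ points with no open $(k-2)$-cap and no open $l$-cup. Let $Y$ be a set of $g(k,l-2)-1$ points with no open $k$-cap and no open $(l-2)$-cup. The vertical lines through the points of $X$ divide the plane into $|X|+1$ open regions. We put a small homothetic copy of $Y$ into each region so that the union $Y'$ of the copies is in general position. We then translate $X$ upwards until it lies above all lines spanned by $Y'$ and all lines spanned by $X$ pass above $Y'$. The set $P=X\cup Y'$ has $g(k-2,l)\,g(k,l-2)-1$ points.

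If a point of $X$ lies horizontally between $y\in Y'$ and another point $p\in P$, then it is above the segment $yp$. So $y$ can see only points of its own copy of $Y$ and the at most two points of $X$ that bound its region. An open cup of $P$ thus either lies in $X$, or consists of at most $l-3$ points from one copy and at most two points from $X$. In both cases it has fewer than $l$ points.

An open cap that avoids $X$ lies in one copy and has fewer than $k$ points. Consider an open cap that contains a point $x\in X$, and suppose that it has a point $y\in Y'$ that is not one of its endpoints. By symmetry, assume $y<x$, and let $p$ be the point of the cap preceding $y$. Whether $p$ belongs to $X$ or to $Y'$, the point $y$ is below the segment $px$, a contradiction. So the cap consists of an open cap of $X$ and at most two further points, and it has at most $(k-3)+2<k$ points.
\end{proof}

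Put $A=\lfloor K/2\rfloor$ and $S=\lfloor K/2\rfloor+\lfloor L/2\rfloor$. Lemma~\ref{lem:lower}, the values~\eqref{eq:base}, and Pascal's rule give $\log g(k,l)\ge\binom SA$. By Vandermonde's identity and the log-concavity of binomial coefficients,
\[
\binom{K+L}K\le(K+L)^2\binom{2S}{2A}=(K+L)^2\sum_t\binom S{A+t}\binom S{A-t}\le(k+l)^3\binom SA^2.
\]
This yields the lower bound and finishes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

In this section, one of the parameters is fixed and the other one tends to infinity. The lower bounds are symmetric in the two parameters, while the upper bounds need separate arguments.

\subsection{The lower bounds}

For $n\ge8$ and $r\ge4$, we apply Lemma~\ref{lem:lower} $\lfloor n/4\rfloor$ times. Since $g$ is nondecreasing in both parameters, we obtain
\[
\log g(n,r)\ge\lfloor n/4\rfloor\cdot\log g(\lceil n/2\rceil,r-2).
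\]
The same inequality holds with the two arguments of $g$ exchanged. The lower bounds now follow by induction on $r$ from $\log g(n,2)=\log g(2,n)=1$ and $\log g(n,3)=\log g(3,n)=\log n$.

\subsection{The upper bound for caps of fixed size}

Let $k\ge3$ be fixed, let $l\ge3$, and let $P$ have no open $k$-cap and no open $l$-cup. Put $A=\lfloor k/2\rfloor-1$ and
\[
\Sigma=\{(a,i)\colon a\ge A\text{ or }i\ge l-2\},\qquad\text{so that}\qquad T_\Sigma=\binom{A+l-2}A=O(l^A).
\]
Consider a left family of type $(a,i)\in\Sigma$ and a right family of type $(b,j)\in\Sigma$. If $i+j\ge l-2$, then they do not alternate twice, by Lemma~\ref{lem:glue}(ii). Otherwise $a+b\ge2A$, and we distinguish two cases.

\textbf{Case 1:} $k$ is even. Then $a+b+2\ge k$, so the families do not alternate twice, by Lemma~\ref{lem:glue}(i). Proposition~\ref{prop:bound} with $M=2$ gives $\log g(k,l)=O(l^{k/2-1})$.

\textbf{Case 2:} $k$ is odd. Then $a+b+3\ge k$, so the families do not alternate $l$ times, by Lemma~\ref{lem:glue}(iii). Proposition~\ref{prop:bound} with $M=l$ gives $\log g(k,l)=O(l^{(k-3)/2}\log l)$.

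\subsection{The upper bound for cups of fixed size}

Here we use simpler hierarchies, which avoid the factor $\log k$ in Proposition~\ref{prop:bound}. We prove that, for $k\ge3$ and $l\ge4$,
\begin{equation}\label{eq:rec}
g(k,l)\le\big(4g(k,l-2)\big)^{4k}.
\end{equation}

Let $P$ have no open $k$-cap and no open $l$-cup, and let $f$ be its first point. Define the \emph{parent} of a point $q>f$ as the point $u$ that precedes $q$ in $H(f,q)$. Then $H(f,q)=H(f,u)\cup\{q\}$. We obtain a tree on $P$ with root $f$ in which $H(f,q)$ is the path from the root to $q$. Its depth is at most $k-2$.

For $u\in P$, let $S(u)$ be the set of points $q$ with $u\in H(f,q)$, that is, the subtree of $u$. By Lemma~\ref{lem:basic}(i), it is a block with first point $u$. If $u$ is not a leaf, we divide $S(u)$ into $\{u\}$ and $S(u)\setminus\{u\}$, and we divide the latter block into the blocks $S(q)$ over all children $q$ of $u$. These blocks form a left family of type $(0,1)$ with the viewer $u$.

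This gives a hierarchy on $P$ of depth at most $2(k-2)$ in which the children of every node with more than two children form a left family of type $(0,1)$. There is a symmetric hierarchy with right families. By Lemma~\ref{lem:glue}(ii) with $r=l-2$, a left and a right family of type $(0,1)$ do not alternate $M=g(k,l-2)$ times. Lemma~\ref{lem:two} now gives $|P|\le(4M-2)^{4(k-2)}$, and~\eqref{eq:rec} follows.

Taking logarithms, we get $\log g(k,l)\le4k\,(2+\log g(k,l-2))$. Starting from~\eqref{eq:base}, induction on $l$ shows that $\log g(k,l)=O(k^{l/2-1})$ for fixed even $l$ and $\log g(k,l)=O(k^{(l-3)/2}\log k)$ for fixed odd $l$. This finishes the proof of Theorem~\ref{thm:fixed}.

\section{Proof of Corollary~\ref{cor:holes}}

We follow Valtr~\cite{Valtr07} and send one point of $P$ to infinity. Choose a vertex $v$ of the convex hull of $P$, and choose coordinates in which $v$ is the origin and all other points of $P$ have positive $y$-coordinates. The projective map $(x,y)\mapsto(x/y,1/y)$ preserves convexity in the half-plane $y>0$. It sends $P\setminus\{v\}$ to a set $P'$ in general position, and it sends the interior of each triangle $vpq$ to the open region vertically above the image of the segment $pq$.

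Consequently, an open $(l-1)$-cup of $P'$ gives an $l$-hole of $P$ with the vertex $v$, so $P'$ has no such cup. An open $m$-cap of $P'$ corresponds to a convex chain $p_1,\dots,p_m$ in $P$ whose $m-2$ inner points lie inside the triangle $vp_1p_m$. Together with $v$, this chain bounds an empty pseudo-triangle with $m+1$ vertices.

In part~(i), the set $P'$ therefore has no open $(k+3)$-cap, and $|P|=|P'|+1\le g(k+3,l-1)$. In part~(ii), it has no open $(k-1)$-cap, and $|P|\le g(k-1,l-1)$. The stated estimates follow from Theorems~\ref{thm:main} and~\ref{thm:fixed}.

\begin{thebibliography}{99}

\bibitem{BKM}
B.~Ben-Moshe, M.~J.~Katz, and J.~S.~B.~Mitchell.
A constant-factor approximation algorithm for optimal 1.5D terrain guarding.
\emph{SIAM J. Comput.} 36 (2007), 1631--1647.

\bibitem{BD}
B.~B.~Bhattacharya and S.~Das.
Holes or empty pseudo-triangles in planar point sets.
arXiv:1011.0517, 2010.

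\bibitem{Cerny}
J.~\v{C}ern\'y.
A simple proof for open cups and caps.
\emph{European J. Combin.} 29 (2008), 218--226.

\bibitem{Erdos}
P.~Erd\H{o}s.
Some more problems on elementary geometry.
\emph{Austral. Math. Soc. Gaz.} 5 (1978), 52--54.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{ESpoly}
The Erd\H{o}s--Szekeres conjecture up to a polynomial factor.
Preprint, arXiv:2612.37321, 2026.

\bibitem{Gerken}
T.~Gerken.
Empty convex hexagons in planar point sets.
\emph{Discrete Comput. Geom.} 39 (2008), 239--272.

\bibitem{Horton}
J.~D.~Horton.
Sets with no empty convex 7-gons.
\emph{Canad. Math. Bull.} 26 (1983), 482--484.

\bibitem{KLV}
Gy.~K\'arolyi, G.~Lippner, and P.~Valtr.
Empty convex polygons in almost convex sets.
\emph{Period. Math. Hungar.} 55 (2007), 121--127.

\bibitem{KPT}
Gy.~K\'arolyi, J.~Pach, and G.~T\'oth.
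A modular version of the Erd\H{o}s--Szekeres theorem.
\emph{Studia Sci. Math. Hungar.} 38 (2001), 245--259.

\bibitem{KL}
G.~Kun and G.~Lippner.
Large empty convex polygons in $k$-convex sets.
\emph{Period. Math. Hungar.} 46 (2003), 81--88.

\bibitem{Nicolas}
C.~M.~Nicol\'as.
The empty hexagon theorem.
\emph{Discrete Comput. Geom.} 38 (2007), 389--397.

\bibitem{Suk}
A.~Suk.
On the Erd\H{o}s--Szekeres convex polygon problem.
\emph{J. Amer. Math. Soc.} 30 (2017), 1047--1053.

\bibitem{Valtr02}
P.~Valtr.
A sufficient condition for the existence of large empty convex polygons.
\emph{Discrete Comput. Geom.} 28 (2002), 671--682.

\bibitem{Valtr07}
P.~Valtr.
Open caps and cups in planar point sets.
\emph{Discrete Comput. Geom.} 37 (2007), 565--576.

\end{thebibliography}

\end{document}
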